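\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\newcommand{\opt}{\mathsf{opt}}
\newcommand{\alg}{\mathsf{alg}}
\newcommand{\cut}{\mathit{cut}}
\newcommand{\eqdf}{\triangleq}
\newcommand{\expec}[1]{\mathbf{E}\left[#1\right]}

\title{Distributed Online Scheduling of Packets\\ on General Networks with Bounded Buffers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study distributed online algorithms that maximize throughput in networks with bounded buffers. The network is an arbitrary undirected graph on $n$ nodes. A link carries $c$ packets per step, and a node can store at least $8c$ packets per incident link. A node learns about a remote request only as fast as a message can travel. The algorithm is compared with an offline optimum that has the same buffers and links.

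For information gathering, where all packets have a common destination, we give a deterministic distributed algorithm that is $O(\log n)$-competitive on \emph{every} network. This is optimal, even for randomized algorithms on a line. For arbitrary destinations the answer is governed by treewidth. On bounded-degree networks of treewidth $w$ we obtain the ratio $O(w\log^2 n)$, whereas treewidth $n^{\delta}$ forces every distributed algorithm to have ratio $n^{\Omega(\delta^2)}$. Hence a family of bounded-degree networks admits the ratio $n^{o(1)}$ if and only if its treewidth is $n^{o(1)}$.
\end{abstract}

\paragraph{Keywords.} Online algorithms, distributed algorithms, packet scheduling, admission control, tree embeddings, treewidth.

\section{Introduction}

This paper is about the competitive network throughput model of Aiello, Kushilevitz, Ostrovsky and Ros\'en~\cite{AKOR}. An adversary releases packets at the nodes of a network over time. In every step each node decides which packets to forward, which to store and which to drop, subject to its link capacities and its buffer size. The goal is to deliver as many packets as possible. The model was meant for distributed algorithms on arbitrary networks. That setting proved hard, and later work turned to centralized or offline algorithms, mostly on lines, trees and grids. Even, Medina and Ros\'en~\cite{EMR}, who give an offline constant approximation on the line, present their work as a step towards the distributed problem.

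We address the distributed problem on general undirected networks. Our main result is a deterministic $O(\log n)$-competitive algorithm for information gathering on every network, with a constant number of buffer slots per unit of link capacity. We prove a matching lower bound. For arbitrary destinations we determine which bounded-degree networks admit a subpolynomial ratio: exactly those of subpolynomial treewidth. For example, on bounded-degree trees the ratio is $O(\log^2 n)$, and on the square grid it is $\Omega(n^{1/6})$.

The algorithm rests on a decomposition that accounts for links and buffers together (Lemma~\ref{lem:tree}). Given any prices for links and for storage, we build a tree of queues that delivers at least as much as the optimum on every input, and whose cost is $O(\log n)$ times the cost of the network. Each queue works at its own time scale, determined by the cheapest storage near it. A fixed mixture of such trees then fits in the network up to a factor $O(\log n)$.

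Our algorithms use links in both directions and send control messages, and we do not optimize their local computation. Our lower bounds allow unlimited control messages, unlimited computation and shared randomness.

\subsection{Related Work}

Aiello et al.~\cite{AKOR} bound the ratio of the greedy nearest-to-go protocol on general networks by a polynomial in the network size. They also show that every greedy protocol has ratio $\Omega(\sqrt n)$ on the line. Angelov, Khanna and Kunal~\cite{AKK} prove that nearest-to-go has ratio $\tilde O(\sqrt n)$ on the line and $\tilde\Theta(n^{2/3})$ on the uni-directional grid. Greedy gathering on the line is analyzed in~\cite{RS}. Distributed balancing algorithms~\cite{AL,ABS} achieve nearly optimal throughput on general networks, but their buffers must exceed those of the optimum by a factor that grows with the length of the paths.

Centralized online algorithms achieve polylogarithmic ratios on lines, trees and uni-directional grids~\cite{AKK,AZ,EM,EMP}. If capacities are at least logarithmic and polynomially related, online path packing~\cite{AAP} in the space-time graph gives a logarithmic ratio. This argument, given in~\cite{EM}, is not specific to grids. Our lower bound for arbitrary destinations holds for such capacities too, so it separates distributed from centralized algorithms exponentially.

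A related line of work asks for the buffer size needed to drop no packets under rate-bounded traffic. For local gathering algorithms on a line the answer is $\Theta(\log n)$~\cite{DLNO,PR}; see also~\cite{KS}, and~\cite{MPR} for several destinations. Those lower bounds force some buffer to overflow. Ours shows that all but an $O(1/\log n)$ fraction of the packets are lost.

We borrow several ideas. Turning the tree embeddings of~\cite{FRT} into a mixture of trees with low congestion is the method of R\"acke~\cite{Racke}, and the minimax form that we use is from~\cite{AF}. Other uses of tree decompositions, without buffer constraints, include distributed call control~\cite{RR05}, single-source oblivious routing in balanced digraphs~\cite{EMPS}, and hop-constrained oblivious routing~\cite{GHZ}. Our rounding imitates a continuous flow with the help of dummy tokens, as done for load balancing in~\cite{ABS12}. The input in Section~\ref{sec:line} is inspired by the random Cantor sets of Peres and Solomyak~\cite{PS}, which a random line is unlikely to hit. We need a set that an adaptive searcher is unlikely to hit.

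\section{Preliminaries}

\subsection{Model and problem statement}

The network is a connected simple undirected graph $G=(V,E)$ with $n\ge2$ nodes and $m$ links. Each link can carry $c$ packets per step in each direction, and node $v$ has a buffer of size $B_v$. We write $B$ when all buffers have the same size. For $U\subseteq V$, let $B(U)\eqdf\sum_{v\in U}B_v$, and let $\cut(U)$ be the number of links with exactly one end in $U$. Logarithms are to base $2$.

The input is a finite multiset $R$ of requests. A request is a packet with a source, a different node as its destination, and a release time $t\in\{0,1,\dots\}$. In step $t$, node $v$ holds the packets that it stored in step $t-1$, the packets sent to it in step $t-1$, and the packets released at $v$ at time $t$. Those addressed to $v$ are \emph{delivered}. Of the others, $v$ forwards at most $c$ over each incident link, stores at most $B_v$, and drops the rest. A packet that is stored or forwarded is \emph{retained}. The algorithm chooses the routes. These are the rules of~\cite{EMR}, applied to a general graph.

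In \emph{information gathering} there is a fixed nonempty set $Z\subseteq V$ of \emph{sinks}. Packets are released outside $Z$, and are delivered on reaching any sink. The case $|Z|=1$ is that of a common destination.

\subparagraph*{Distributed algorithms.}
All nodes know the network, the current time and the algorithm's random bits. A control message crosses one link per step. Thus the action of $v$ in step $t$ is a function of the random bits and of the requests released at nodes $u$ and times $t'$ such that $u$ is at most $t-t'$ hops from $v$.

Let $|\alg(R)|$ and $|\opt(R)|$ be the numbers of packets delivered by the algorithm and by an optimal offline schedule. The algorithm is \emph{$\rho$-competitive} if $\expec{|\alg(R)|}\ge|\opt(R)|/\rho$ for every $R$. Our lower bounds remain valid if an additive term independent of $R$ is allowed.

\subsection{Fluid Schemes}

A \emph{fluid scheme} is a deterministic distributed gathering algorithm that treats each packet as a unit of divisible fluid and ignores capacities. In each step a node stores, forwards or discards the fluid it holds, and a sink may also \emph{absorb} it.

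\begin{definition}
A fluid scheme has \emph{load} $(\alpha,\beta)$ if, on every input and in every step, at most $\alpha_e$ units cross link $e$ and at most $\beta_v$ units are stored at node $v$. It is \emph{dominating} if, on every input $R$, all the fluid is discarded or absorbed in finite time, and at least $|\opt(R)|$ units are absorbed.
\end{definition}

Here $\opt(R)$ obeys the true capacities. A finite convex combination of fluid schemes is obtained by running them side by side and multiplying the amounts of each by its coefficient. Loads combine linearly, and a convex combination of dominating schemes is dominating.

\subsection{Hierarchical Partitions and Treewidth}

We use three known results.

\begin{fact}[\cite{FRT}]\label{fact:frt}
Assign lengths $\ell_e\ge4$ to the links, and suppose that the resulting diameter is at most $2^h$. There are partitions $\mathcal P_0,\dots,\mathcal P_h=\{V\}$ of $V$, each refining the next, such that nodes in the same part of $\mathcal P_i$ are at distance at most $2^i$, and
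\[
\sum_{i=0}^h 2^i\sum_{U\in\mathcal P_i}\cut(U)=O(\log n)\cdot\sum_e\ell_e .
\]
\end{fact}

This is the expected stretch bound of~\cite{FRT}, summed over the links. Distances are measured in $G$, so a part need not be connected.

\begin{fact}[\cite{RS86}]\label{fact:sep}
A graph of treewidth at most $w$ has a set of at most $w+1$ nodes whose removal leaves components with at most half of the nodes each.
\end{fact}

\begin{fact}[\cite{CC,CT}]\label{fact:grid}
A graph of treewidth $w$ has a $g\times g$ grid minor with $g=\Omega(w^{1/10})$.
\end{fact}

\section{Outline of our Results}

Section~\ref{sec:gather} gives the gathering algorithm in three stages. We build one fluid scheme for each choice of prices, mix these schemes, and round the mixture to whole packets.

\begin{theorem}[Main Result]\label{thm:main}
On every network with $B_v\ge8c\deg(v)$ for all $v$, and for every set of sinks, there is a deterministic distributed algorithm for information gathering with competitive ratio $O(\log n)$. The hidden constant is absolute.
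\end{theorem}

Section~\ref{sec:line} shows that this ratio is optimal. The bound also applies to the directed line, where it excludes the constant ratio asked about in~\cite{EMR}.

\begin{theorem}\label{thm:line}
On the directed or undirected line with $B=\Theta(c)$, every randomized distributed algorithm for gathering at the last node has competitive ratio $\Omega(\log n)$.
\end{theorem}

Sections~\ref{sec:upper} and~\ref{sec:lower} treat arbitrary destinations.

\begin{theorem}\label{thm:tw}
Let $G$ have maximum degree $\Delta$ and treewidth $w$, and let $B\ge8c(\Delta+1)$.
\begin{enumerate}
\item[(a)] There is a randomized distributed algorithm with competitive ratio $O(\Delta w\log^2n)$.
\item[(b)] Every randomized distributed algorithm has competitive ratio $\Omega\bigl(2^{\varepsilon\log^2w/\log n}\bigr)$. Here $\varepsilon>0$ is absolute, and the hidden constant depends only on $\Delta$. On the $\sqrt n\times\sqrt n$ grid the ratio is $\Omega(n^{1/6})$.
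\end{enumerate}
\end{theorem}

For $w\ge n^\delta$ the bound in (b) is $\Omega(n^{\varepsilon\delta^2})$, so we obtain the following.

\begin{corollary}
A family of bounded-degree networks with $B\ge8c(\Delta+1)$ admits $n^{o(1)}$-competitive distributed algorithms if and only if its treewidth is $n^{o(1)}$.
\end{corollary}

The two bounds of Theorem~\ref{thm:tw} match only on this polynomial scale. We do not determine the exact ratio for arbitrary destinations.

\section{Distributed Algorithm for Information Gathering}\label{sec:gather}

Throughout this section $B_v\ge8c\deg(v)$ for every $v$.

\subsection{A Tree of Queues}

\begin{lemma}\label{lem:tree}
Let $p_v>0$ be node prices and $\ell_e$ link lengths, such that $\ell_{uv}\ge\max\{p_u,p_v\}$ for every link $uv$, and $\sum_e\ell_e\le4m\cdot\min_e\ell_e$. There is a dominating fluid scheme whose load satisfies
\[
\sum_e\ell_e\alpha_e+\sum_vp_v\beta_v=O(\log n)\cdot\Bigl(c\sum_e\ell_e+\sum_vB_vp_v\Bigr).
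\]
\end{lemma}

We describe the scheme, and then prove the lemma in three claims.

\subparagraph*{Notation.}
Scale prices and lengths by a common factor so that $\min_e\ell_e=4$. Apply Fact~\ref{fact:frt} with $h=\lceil\log(16m)\rceil=O(\log n)$. The parts of $\mathcal P_i$ are the \emph{clusters of level $i$}. Equal sets at different levels count as different clusters, so the clusters form a tree. For a cluster $U$ of level $i$ we define:
\begin{itemize}
\item the \emph{ball} $W(U)$, consisting of all nodes within distance $2^{i+1}$ of an arbitrary fixed node of $U$;
\item the \emph{depot} $z(U)$, a node of least price in $W(U)$, and its price $p(U)$;
\item the \emph{period} $T(U)$, the power of two that satisfies
\begin{equation}\label{eq:period}
2^{i+2}\le T(U)\,p(U)<2^{i+3};
\end{equation}
\item the \emph{quota} $k(U)\eqdf2B(U)+c\,T(U)\,\cut(U)$.
\end{itemize}
We have $U\subseteq W(U)$. If $U'$ is a child of $U$, then $W(U')\subseteq W(U)$ by the triangle inequality. Hence $p(U)\le p(U')$, and so
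\begin{equation}\label{eq:double}
T(U)\ge2\,T(U').
\end{equation}
Any two nodes of $W(U)$ are joined, inside $W(U)$, by a simple path of length at most $2^{i+2}$. Every link of this path has length at least $p(U)$. By~\eqref{eq:period}, the path has at most $T(U)$ links.

\subparagraph*{Active clusters.}
Let $i_v\ge0$ be the largest $i$ such that every link at $v$ is longer than $2^{i+1}$. At levels $i\le i_v$, both the cluster of $v$ and its ball equal $\{v\}$. Moreover $p_v\le2^{i_v+2}$, because $p_v$ is at most the length of any link at $v$.

A cluster $U$ of level $i$ is \emph{active} if it contains no sink and $i\ge i_v$ for every $v\in U$. In that case $p(U)\le2^{i+2}$, so $T(U)$ is a positive integer. An active cluster is of one of two kinds. It may be a \emph{leaf}, namely $\{v\}$ at level $i_v$, and then its depot is $v$. Otherwise $i>i_v$ for all $v\in U$, and all its children are active. The maximal active clusters partition $V\setminus Z$, and the parent of each of them contains a sink.

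Each active cluster has a \emph{route}, which is a path of the kind described above inside its parent's ball. The route starts at the cluster's depot. It ends at the parent's depot if the parent is active, and at a sink in the parent otherwise.

\subparagraph*{The scheme.}
Let $U$ be active and $T=T(U)$. For each $j\ge0$, the depot of $U$ assembles a \emph{batch} $(U,j)$ for the \emph{window} of steps $[jT,(j+1)T)$.
\begin{enumerate}
\item If $U=\{v\}$ is a leaf, the batch receives the fluid released at $v$ during the window. Otherwise it receives those batches of the children of $U$ whose windows lie in this window.
\item The depot stores the first $k(U)$ units that the batch receives. Further units are discarded on arrival.
\item In each of the $T$ steps of $[(j+4)T,(j+5)T)$, the depot dispatches a $1/T$ fraction of the batch along the route of $U$. This fluid advances one link per step. If $U$ is a maximal active cluster, the fluid is absorbed at the end of the route.
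\end{enumerate}
The scheme is distributed, since a node needs to know only the amounts that reach it.

\begin{claim}\label{cl:time}
All the fluid that batch $(U,j)$ receives arrives during the steps $[jT,(j+4)T)$.
\end{claim}
\begin{proof}
This is clear for a leaf. Otherwise, consider a contributing batch $(U',j')$ with period $T'$. It satisfies $jT\le j'T'$ and $(j'+1)T'\le(j+1)T$. Its dispatch starts after step $jT$. By~\eqref{eq:double}, the dispatch ends before step $(j'+5)T'\le(j+1)T+4T'\le(j+3)T$. The route has at most $T$ links.
\end{proof}

Thus a batch is complete before its dispatch starts.

\begin{claim}\label{cl:dom}
The scheme is dominating.
\end{claim}
\begin{proof}
Every batch is dispatched in finite time. Fix an optimal schedule. Let $o(U,j)$ be the number of packets that it delivers among those released in $U$ during the window of $(U,j)$.

Each of these packets must leave $U$, since $U$ contains no sink. Either it crosses a link out of $U$ during the window, or a node of $U$ retains it in the last step of the window. Therefore
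\[
o(U,j)\le c\,T(U)\,\cut(U)+\sum_{v\in U}\bigl(B_v+c\deg(v)\bigr)\le k(U).
\]
We show by induction on the level that batch $(U,j)$ has size at least $o(U,j)$. The batch receives at least $o(U,j)$ units. For a leaf this is immediate. For any other cluster it follows from the induction hypothesis, because the children partition $U$ and their windows partition the window. The batch keeps the smaller of this amount and $k(U)$, which completes the induction. Summing over the batches of the maximal active clusters proves the claim.
\end{proof}

\begin{claim}\label{cl:cost}
The scheme has a load that satisfies the bound of Lemma~\ref{lem:tree}.
\end{claim}
\begin{proof}
Let $U$ be an active cluster of level $i$. By Claim~\ref{cl:time}, its depot holds at most five of its batches at any time. This contributes $5k(U)p(U)$ to $\sum_v p_v\beta_v$. Each link of its route carries at most $k(U)/T(U)$ units per step on its behalf, and the route has length at most $2^{i+3}$. By~\eqref{eq:period}, this contributes at most $2k(U)p(U)$ to $\sum_e\ell_e\alpha_e$.

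Since $p(U)\le p_v$ for all $v\in U$, the upper bound in~\eqref{eq:period} gives
\[
k(U)\,p(U)\le2\sum_{v\in U}B_vp_v+c\,2^{i+3}\cut(U).
\]
Summing over all active clusters, the total is at most
\[
14(h+1)\sum_vB_vp_v+56\,c\sum_{i=0}^h2^i\sum_{U\in\mathcal P_i}\cut(U).
\]
The claim follows from Fact~\ref{fact:frt}.
\end{proof}

Claims~\ref{cl:dom} and~\ref{cl:cost} prove Lemma~\ref{lem:tree}.

\subsection{Mixing the Trees}

\begin{lemma}\label{lem:mix}
There is a dominating fluid scheme with load $\alpha_e\le\rho c$ and $\beta_v\le\rho B_v$ for all $e$ and $v$, where $1\le\rho=O(\log n)$.
\end{lemma}
\begin{proof}
Let $\mathcal K$ be the convex hull of the vectors $\bigl((\alpha_e/c)_e,(\beta_v/B_v)_v\bigr)$ of the schemes of Lemma~\ref{lem:tree}. Given a probability vector $\bigl((x_e)_e,(y_v)_v\bigr)$ on $E\cup V$, put
\[
p_v\eqdf\frac{y_v+1/n}{B_v},\qquad
\ell_e\eqdf\frac{x_e+1/m}{c}+p_u+p_v\quad\text{for }e=uv.
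\]
Then $\sum_vB_vp_v\le2$, and $c\sum_e\ell_e\le2+\sum_vc\deg(v)p_v\le4$. Also $\ell_e\ge1/(mc)$. So Lemma~\ref{lem:tree} applies, and gives a scheme with
\begin{equation}\label{eq:avg}
\sum_ex_e\frac{\alpha_e}{c}+\sum_vy_v\frac{\beta_v}{B_v}\le\sum_e\ell_e\alpha_e+\sum_vp_v\beta_v\le\rho_0,
\end{equation}
where $1\le\rho_0=O(\log n)$ does not depend on $(x,y)$.

Suppose that $\mathcal K$ misses the open convex set of vectors whose coordinates are all smaller than $2\rho_0$. A separating hyperplane has a nonnegative normal, because that set is unbounded below in every coordinate. Normalizing gives a probability vector whose inner product with every point of $\mathcal K$ is at least $2\rho_0$. This contradicts~\eqref{eq:avg}. Hence some convex combination of the schemes satisfies the lemma with $\rho=2\rho_0$.
\end{proof}

The combination depends only on the network and the sinks. By Carath\'eodory's theorem it needs at most $m+n+1$ trees. So the nodes can simulate it by sending polynomially many numbers over each link in each step.

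\subsection{Rounding}

The nodes simulate the scheme of Lemma~\ref{lem:mix} with all amounts divided by $8\rho$. They move whole packets so as to follow the simulation.

\subparagraph*{Notation.}
Consider the scaled scheme during steps $0,\dots,t$. Let $A_v(t)$ be the fluid released at $v$, let $D_v(t)$ be the fluid discarded or absorbed at $v$, and let $F_{vu}(t)$ be the fluid sent from $v$ to its neighbor $u$. All three are $0$ for $t=-1$. The fluid stored at $v$ in step $t$ is
\[
\phi_v(t)=A_v(t)-D_v(t)+\sum_u\bigl(F_{uv}(t-1)-F_{vu}(t)\bigr)\in[0,B_v/8].
\]
Define $\hat F_{vu}(t)\eqdf\lfloor F_{vu}(t)+(t+1)/4\rfloor$. The term $(t+1)/4$ keeps every link moving after the fluid is gone. Fix a forest of minimum-hop paths to $Z$, which gives a \emph{parent} to each node outside $Z$.

\subparagraph*{The algorithm.}
The nodes pass \emph{seats} to each other. A seat is empty or holds one packet. Initially node $v$ has $2\deg(v)$ empty seats. In step $t$ it acts as follows.
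\begin{enumerate}
\item It admits $\lceil A_v(t)\rceil-\lceil A_v(t-1)\rceil$ newly released packets and creates a seat for each. It drops the other new packets.
\item It sends $\hat F_{vu}(t)-\hat F_{vu}(t-1)$ seats to each neighbor $u$, destroys $\lfloor D_v(t)\rfloor-\lfloor D_v(t-1)\rfloor$ seats, and keeps the rest.
\item Before the seats depart, it redistributes its packets among them. It first fills the seats going to its parent, then the seats it keeps, and then the others. A packet in a destroyed seat is dropped.
\end{enumerate}
A packet that reaches a sink is delivered and leaves its seat empty.

\begin{lemma}\label{lem:feasible}
The algorithm is well defined. Node $v$ always keeps at least one seat and at most $B_v-2c$ seats. In any two consecutive steps, at most $c$ seats in total cross a link in a given direction.
\end{lemma}
\begin{proof}
The increase of $A_v$ in a step is at most the number of packets released at $v$ in that step. So the first rule can be carried out. The number of seats that $v$ keeps in step $t$ is
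\[
q_v(t)=2\deg(v)+\lceil A_v(t)\rceil-\lfloor D_v(t)\rfloor+\sum_u\bigl(\hat F_{uv}(t-1)-\hat F_{vu}(t)\bigr).
\]
Each term of the sum differs from the corresponding term of $\phi_v(t)$ by a number in $(-5/4,\,3/4)$. Hence
\[
0<q_v(t)<\tfrac18B_v+\tfrac{11}4\deg(v)+2\le B_v-2c,
\]
where the last inequality uses $B_v\ge8c\deg(v)$. In particular, the second rule never runs out of seats. Finally, $F_{vu}(t)+(t+1)/4$ grows by at most $c/4+1/2\le c$ in two steps. Since $c$ is an integer, its floor also grows by at most $c$.
\end{proof}

\subsection{Competitive Ratio}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm is deterministic and distributed. By Lemma~\ref{lem:feasible} it respects all capacities.

We first show that no packet stays in the network forever. After the last fluid is gone, no seat is created or destroyed, and each node sends a seat to its parent once every four steps. A node that holds packets keeps at least one of them until it sends one to its parent, by the third rule and because $q_v(t)\ge1$. So within four steps a packet is delivered, or the least hop distance from a packet to $Z$ decreases. Hence every packet that is not dropped is delivered.

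Let $A_v$ and $D_v$ denote the final values. Conservation of fluid gives $\sum_vA_v=\sum_vD_v$. Sinks drop no packets. Since the unscaled scheme is dominating,
\[
|\alg(R)|\ge\sum_v\lceil A_v\rceil-\sum_{v\notin Z}\lfloor D_v\rfloor\ge\sum_{v\in Z}D_v\ge\frac{|\opt(R)|}{8\rho}.\qedhere
\]
\end{proof}

\section{Distributed Algorithm for Arbitrary Destinations}\label{sec:upper}

We prove Theorem~\ref{thm:tw}(a) by gathering packets at separators.

\subparagraph*{Decomposition.}
The only \emph{component of level $0$} is $G$. Let $C$ be a component of level $i$ with more than one node. Take a separator of $C$ as in Fact~\ref{fact:sep}, and let $E_C$ be the set of links of $C$ that touch it. Then $|E_C|\le\Delta(w+1)$. The connected components of $C-E_C$ are components of level $i+1$. All components are induced subgraphs, and after $\lceil\log n\rceil$ levels they are single nodes.

\subparagraph*{The algorithm.}
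Choose a level $i<\lceil\log n\rceil$ uniformly at random. In every component $C$ of that level with more than one node, do the following.
\begin{enumerate}
\item Choose a uniformly random link of $E_C$ and a uniformly random orientation $(r,r')$ of it. Attach a virtual sink to $r$ by a new link. Node $r$ simulates this sink.
\item Run the gathering algorithm in the resulting network, on the packets whose source and destination both lie in $C$.
\item Group the steps into frames of two steps. The packets sent to the virtual sink during a frame form a \emph{parcel}, which physically stays at $r$. Starting in the next frame, its packets descend a fixed spanning tree of $C$ rooted at $r$ towards their destinations, one link per frame.
\end{enumerate}
All other packets are dropped on release.

\begin{proof}[Proof of Theorem~\ref{thm:tw}(a)]
The components of one level are disjoint. Since $B\ge8c(\Delta+1)$, Theorem~\ref{thm:main} applies to each of them with its virtual sink.

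By Lemma~\ref{lem:feasible}, a parcel has at most $c$ packets, and gathering leaves free at least $c$ of the $2c$ units that a link offers in a frame. Different parcels are at different depths. Hence a link serves at most one parcel per frame, and a node stores packets of at most two parcels at a time. The $2c$ spare buffer slots suffice for them. So every packet sent to the virtual sink is delivered. A packet that passes its destination earlier is delivered then, which can only help: the proof of Theorem~\ref{thm:main} counts the packets that are admitted and not dropped.

Consider a packet delivered by an optimal schedule. Let $C$ be a component of highest level that contains its whole walk. The walk uses a link of $E_C$. Assign the packet to $C$ and to the first such link $(r,r')$, oriented as it is used. Stop the packets assigned to $(C,r,r')$ at that use, and send them to the virtual sink instead. This is a feasible gathering schedule. So if the algorithm chooses $(C,r,r')$, it delivers in $C$ at least an $\Omega(1/\log n)$ fraction of their number. Each triple is chosen with probability at least $1/(2\Delta(w+1)\lceil\log n\rceil)$. Summing over the triples completes the proof.
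\end{proof}

\section{Lower Bound for Arbitrary Destinations}\label{sec:lower}

In this section $B\ge8c(\Delta+1)$, and hidden constants may depend on $\Delta$. The adversary gives each source a burst of packets for several destinations, as the model permits. Most of these destinations are shared by all the sources, and a source must drop packets before it can learn which ones are shared. The packets it keeps for shared destinations then have to wait. The main difficulty is to prevent them from waiting in a remote part of the network.

\subparagraph*{Notation.}
A \emph{crossbar of order $g$} consists of $g$ disjoint connected \emph{rows} and $g$ disjoint connected \emph{columns}, such that every row meets every column. A $g\times g$ grid minor gives such a crossbar. Fix a node $d_j$ in both row $j$ and column $j$. The nodes of $D\eqdf\{d_1,\dots,d_g\}$ are the \emph{terminals}.

\subsection{The Adversary}

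\begin{lemma}\label{lem:blind}
Let $G$ contain a crossbar of order $g$, and let $\gamma$ be a constant. Let $K,J,M,s$ be positive integers with $K^2J\le M\le g/8$. Assume the following.
\begin{enumerate}
\item[(i)] There are disjoint connected node sets $X_1,\dots,X_M$ of size $s$, and edge-disjoint simple paths $P_1,\dots,P_M$, possibly of length zero. Path $P_i$ starts at a node $x_i\in X_i$, and the paths end at distinct terminals.
\item[(ii)] There is a set $U\subseteq V$ with $\cut(U)+|D\setminus U|\le\gamma M/K$ and $|U|\le\gamma JMs/K$.
\end{enumerate}
Then every randomized distributed algorithm has competitive ratio $\Omega(K)$.
\end{lemma}

\subparagraph*{The input.}
Put $\nu_0\eqdf\lfloor B/(2c)\rfloor\ge1$. A \emph{frame} has four steps. A \emph{round} has $T\eqdf(\nu_0+1)s$ frames, that is, $L\eqdf4T$ steps. There are $N$ independent rounds.

In each round, choose a uniformly random set $H\subseteq D$ of $K$ \emph{hot} terminals. For each $i$, independently choose a uniformly random \emph{private} terminal $\pi_i\in D\setminus H$. In the first step of the round, release at each node of $X_i$ exactly $\nu_0c$ packets for each destination in $H\cup\{\pi_i\}$. Omit any packet whose destination equals its source. A packet is hot or private according to its destination.

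\begin{claim}\label{cl:optbig}
$\expec{|\opt(R)|}\ge NLcM/24$.
\end{claim}
\begin{proof}
We schedule only private packets, in \emph{parcels} of $c$ packets with a common source. A parcel from $X_i$ to $d_j$ travels in four stages:
\begin{enumerate}
\item along a spanning tree of $X_i$ to $x_i$;
\item along $P_i$ to its terminal;
\item along a spanning tree of that terminal's row, rooted at the terminal, to a fixed node of column $j$;
\item along a spanning tree of column $j$ to $d_j$.
\end{enumerate}
Once it leaves its source, a parcel crosses one link per frame. In stage $a$ it uses step $a$ of the frame.

Number the $\nu_0s$ parcels of $X_i$ in round $r$ by $q=0,\dots,\nu_0s-1$. Time parcel $q$ so that it leaves $x_i$ in frame $rT+s+q$. The tree of $X_i$ has depth less than $s$, so every parcel leaves its source during its own round. If $\pi_i=d_j$, the parcels reach $d_j$ in distinct frames within an interval of length $\nu_0s<T$. This interval is determined by $(r,i,j)$, and moves by $T$ when $r$ increases by one.

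Say that two pairs $(r,i)$ and $(r',i')$ with $i\ne i'$ \emph{clash} if they have the same private terminal and their intervals intersect. Drop all parcels of clashing pairs. Condition on the private terminal $d_j$ of $(r,i)$. For each $i'\ne i$, at most two rounds $r'$ have an interval for $d_j$ that intersects that of $(r,i)$. Each such pair $(r',i')$ chooses $d_j$ with conditional probability at most $1/(g-K)\le2/g$. So $(r,i)$ clashes with probability at most $4M/g\le1/2$. A parcel is omitted from the input with probability at most $1/g\le1/8$. Thus each parcel is scheduled with probability at least $1/3$.

The schedule is feasible. In stages 1 and 4, two parcels entering a node in the same frame would reach the root of the tree in the same frame, which we have excluded. In stages 2 and 3, each path and each row serves a single set $X_i$, whose parcels start the stage in distinct frames. So a link carries at most one parcel per stage and frame, and at most $\Delta+3$ parcels enter a node in a frame. Each of them leaves by the end of the next frame. Hence parcels in transit need at most $2(\Delta+3)c\le B/2$ buffer slots. Those waiting at their source need at most $\nu_0c\le B/2$.

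The expected throughput is at least $NM\nu_0sc/3$, and $\nu_0s\ge L/8$.
\end{proof}

\begin{claim}\label{cl:algsmall}
For every distributed algorithm, $\expec{|\alg(R)|}=O(NLcM/K)+2nB$.
\end{claim}
\begin{proof}
Fix the random bits of the algorithm. In one step a node retains at most $b\eqdf B+c\Delta$ packets, and $b\le2B\le cL/s$. Put each delivered packet in the first of the following classes that applies.
\begin{enumerate}
\item \emph{Packets retained in step $NL-1$.} There are at most $nb\le2nB$ of them. Every other delivered packet completes its walk within the $N$ rounds.

\item \emph{Private packets.} In the first step of a round, the action of a node of $X_i$ depends only on earlier rounds and on the set $H\cup\{\pi_i\}$. Given this information, $\pi_i$ is uniform in that set. So in expectation the node retains at most $b/(K+1)$ of its new private packets. The expected size of the class is at most $NMsb/K\le NLcM/K$.

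\item \emph{Hot packets delivered within $JL$ steps of their release.} A terminal receives at most $c\Delta$ packets per step. So each round contributes at most $Kc\Delta JL$ packets. The class has size at most $NLc\Delta KJ\le NLc\Delta M/K$.

\item \emph{Packets that are addressed outside $U$, or that enter $U$ from outside.} There are at most $NL\bigl(c\Delta|D\setminus U|+c\cdot\cut(U)\bigr)\le NLc\Delta\gamma M/K$ of them.

\item \emph{The remaining packets.} Each has its whole walk in $U$, and is retained there in at least $JL$ steps. The nodes of $U$ retain at most $b|U|$ packets per step. So the class has size at most $NL\cdot b|U|/(JL)\le NLc|U|/(Js)\le NLc\gamma M/K$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:blind}]
A $\rho$-competitive algorithm satisfies $\expec{|\alg(R)|}\ge\expec{|\opt(R)|}/\rho$ on a random input as well. Combine Claims~\ref{cl:optbig} and~\ref{cl:algsmall}, and let $N$ tend to infinity.
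\end{proof}

\subsection{Choosing the Scale}

It remains to find the sets required by Lemma~\ref{lem:blind}. We look for a scale at which any much larger amount of storage lies behind a much smaller cut.

\begin{proof}[Proof of Theorem~\ref{thm:tw}(b)]
For the square grid take $g=s=\sqrt n$ and $M=\lfloor g/8\rfloor$. Let $X_i$ be row $i$, let $P_i$ be the single node $d_i$, and let $U=V$. With $K=J=\lfloor M^{1/3}\rfloor$ and $\gamma=16$, Lemma~\ref{lem:blind} gives the ratio $\Omega(n^{1/6})$.

In general, Fact~\ref{fact:grid} gives a crossbar of order $g=\Omega(w^{1/10})$. We may assume that $g$ exceeds a large constant, since otherwise the bound is trivial. Note that $n\ge g^2$.

For each $s<n$, partition $V$ into connected \emph{pieces} of size between $s$ and $(\Delta+1)s$. To do so, root a spanning tree, and repeatedly cut off a minimal subtree with at least $s$ nodes. Such a subtree has at most $\Delta s$ nodes. Join any remainder to an adjacent piece. For $s=1$ the pieces are single nodes. For $s\ge n$, let $V$ be the only piece.

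Let $f(s)$ be the largest number of edge-disjoint paths from distinct pieces to distinct terminals, where paths of length zero are allowed. Then $f(1)=g$, and $f(s)\le1$ for $s\ge n$. The number $f(s)$ is the value of a maximum flow in which each piece supplies one unit at any of its nodes, each link carries one unit, and each terminal absorbs one unit. Let $U_s\subseteq V$ be the terminal side of a minimum cut. Then
\[
\#\{\text{pieces that meet }U_s\}+\cut(U_s)+|D\setminus U_s|=f(s).
\]
In particular, $|U_s|\le(\Delta+1)\,s\,f(s)$.

Put
\[
J\eqdf\lfloor g^{1/4}\rfloor,\qquad h\eqdf\lceil\log n/\log J\rceil\ge8,\qquad K\eqdf\lfloor g^{1/(2h)}\rfloor .
\]
There is an $i<h$ with $f(J^{i+1})\le f(J^i)/K$. Otherwise $f(J^h)>g/K^h\ge\sqrt g$, although $J^h\ge n$. Take the least such $i$, and let $s\eqdf J^i$. Then $f(s)\ge g/K^i\ge\sqrt g$, and so $s<n$.

Let $M\eqdf\lfloor f(s)/8\rfloor\ge f(s)/16$. As $g$ is large, $K^2J\le g^{3/8}\le M\le g/8$. Take $M$ of the $f(s)$ paths. In the piece of each, choose a connected set of $s$ nodes that contains the start of the path. This gives condition~(i). Since $f(Js)\le16M/K$, the set $U_{Js}$ satisfies condition~(ii) with $\gamma=16(\Delta+1)$.

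By Lemma~\ref{lem:blind} the ratio is $\Omega(K)$. Finally $h=O(\log n/\log g)$, so $\log(2K)=\Omega(\log^2g/\log n)=\Omega(\log^2w/\log n)$.
\end{proof}

\section{Lower Bound for Information Gathering}\label{sec:line}

We prove Theorem~\ref{thm:line}. The idea is to view each unit of capacity as an agent that searches for sources. We construct a sparse random set of sources that every such agent is unlikely to find.

\subsection{Searching for a Random Set}

\subparagraph*{Notation.}
A \emph{point} is a pair $(t,z)$ of a time $t\ge0$ and a position $z\in\mathbb Z$. Its \emph{cone} is the set of points $(t',z')$ with $|z-z'|\le t-t'$. A \emph{searcher} has a fixed position at time $0$ and a deterministic rule. Given a finite set $A$ of points, a searcher at $(t,z)$ moves to $(t+1,z')$ with $|z'-z|\le1$. The move depends only on $(t,z)$ and on the part of $A$ in the cone of $(t,z)$. The searcher \emph{hits} $A$ if it visits a point of $A$.

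We define random sets $A_j\subseteq[0,3^j)\times[0,12\cdot3^j)$ of $3^j$ points. Let $A_0\eqdf\{(0,0)\}$. For $j\ge1$, put $T=3^{j-1}$ and $W=24T$. Let $X$ and $Y$ be independent copies of $A_{j-1}$, and let $\xi$ be independent and uniform in $\{0,\dots,W-1\}$. Define
\[
A_j\eqdf\bigl(X+(0,\xi)\bigr)\cup\bigl(Y+(2T,0)\bigr)\cup\bigl(Y+(2T,W)\bigr).
\]
The first of the three parts is \emph{early}, and the other two are \emph{late}. The second coordinate of the shift of a part is its \emph{offset}.

\begin{claim}\label{cl:sparse}
Every $r\times r$ square of points contains at most $3r$ points of $A_j$.
\end{claim}
\begin{proof}
This is clear if $j=0$ or $r\ge T$. Otherwise the square meets at most one of the three parts, and we use induction.
\end{proof}

\begin{lemma}\label{lem:search}
Let $P_j$ be the supremum, over all searchers, of $\sum_{u\in\mathbb Z}\Pr[\text{the searcher hits }A_j+(0,u)]$. Then $P_j\le72\cdot3^j/(j+72)$.
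\end{lemma}
\begin{proof}
We have $P_0=1$. Let $j\ge1$ and $P=P_{j-1}$. By induction $P\le T<W$. Fix a searcher, and assume without loss of generality that it starts at position $0$.

Before time $3T$ its cones contain only positions in $(-6T,6T)$. So it neither sees nor hits a part whose offset is outside $Q\eqdf\{-18T+1,\dots,6T\}$. Note that $|Q|=W$.

In $A_j+(0,u)$ the late parts have offsets $u$ and $u+W$, and the early part has offset $x=u+\xi$. The sum to be bounded is therefore $1/W$ times the sum of the hitting probabilities over all pairs $(u,x)$ with $u\le x<u+W$. We split it according to the first part that is hit.

\emph{The early part is hit.} Up to time $2T$ the walk does not depend on the late parts. Let $a(x)$ be the probability of hitting the early part when its offset is $x$. Then $a(x)=0$ for $x\notin Q$, and $a\eqdf\sum_xa(x)\le P$. Each $x$ occurs in $W$ pairs, so this case contributes $a$.

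\emph{The early part is missed and a late part is hit.} At most one of $u$ and $u+W$ lies in $Q$; call it $v$. The pairs $(u,x)$ for which $v$ exists correspond bijectively to the pairs $(v,x)$ with $v\in Q$ and $v-W\le x<v+W$. For each $v$, these $2W$ values of $x$ consist of all of $Q$ and of $W$ values outside $Q$.

If $x\notin Q$, the walk is the same as on the set $Y+(2T,v)$ alone. From time $2T$ on it is the walk of a searcher whose starting position is independent of $Y$ and $v$. Its hitting probabilities sum over $v$ to at most $P$. So these pairs contribute at most $P$.

If $x\in Q$, condition on $X$. From time $2T$ on we again have a searcher for $Y+(2T,v)$, with the early part built into its rule. Its hitting probabilities also sum over $v$ to at most $P$. They count only if the early part was missed, which is determined by $X$ and $x$. So these pairs contribute at most $\frac1W\sum_{x\in Q}(1-a(x))P=(1-a/W)P$.

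Since $a\le P<W$, the total is at most
\[
a+2P-aP/W\le3P-P^2/W .
\]
With $p_j\eqdf P_j/3^j$, this reads $p_j\le p_{j-1}(1-p_{j-1}/72)$. Hence $1/p_j\ge1/p_{j-1}+1/72$, and the lemma follows.
\end{proof}

\subsection{Competitive Ratio on the Line}

\subparagraph*{The input.}
The nodes are $0,\dots,n-1$, and the sink is $n-1$. We may assume that $n>25$. Let $j$ be the largest integer with $25\cdot3^j<n$, and put $S\eqdf3^j$ and $\mu\eqdf\min\{B,c\}$. Choose $u$ uniformly in $\{0,\dots,12S-1\}$, and let $A\eqdf A_j+(0,u)$. For each $(t,z)\in A$, release $\mu$ packets at node $z$ at time $t$. All releases occur before time $S$ at nodes smaller than $24S$. So no packet can be delivered before time $S$.

\begin{claim}\label{cl:lineopt}
Every such input has a schedule that moves packets only towards the sink and delivers at least $\mu S/3$ of them.
\end{claim}
\begin{proof}
We reduce cuts to rectangles, as in~\cite{EMR}. Represent node $y$ at time $x+y$ by the grid vertex $(x,y)$. Storing is a step to the right, with capacity $B$. Forwarding is a step up, with capacity $c$. A rectangle with $a$ columns and $b$ rows corresponds to points inside a square of side $a+b$. By Claim~\ref{cl:sparse}, at most $3(a+b)\mu\le3(ac+bB)$ packets are released in it.

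Take a maximum integral flow from the released packets to row $n-1$. Let $\Gamma$ be the set of vertices reachable in the residual graph from the origins of the unrouted packets. Then $\Gamma$ avoids row $n-1$. The value of the flow equals the number of packets released outside $\Gamma$ plus the capacity of the edges leaving $\Gamma$. Every column that meets $\Gamma$ contains such an edge, so $\Gamma$ is finite.

Consider a connected component of $\Gamma$ whose bounding rectangle has $a$ columns and $b$ rows. Each of these columns and rows contains an edge from the component that leaves $\Gamma$. These edges have total capacity $ac+bB$, which is at least a third of the number of packets released in the component. Summing over the components proves the claim.
\end{proof}

\begin{claim}\label{cl:linealg}
Every distributed algorithm on the undirected line has $\expec{|\alg(R)|}\le3(B+2c)P_j$.
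\end{claim}
\begin{proof}
Fix the random bits, and extend the line to $\mathbb Z$ by idle nodes. Give each node $B+2c$ seats at time $0$. In every step, a node keeps $B$ seats and sends $c$ seats to each neighbor. Place each packet that is retained on release in a seat not used by another retained packet. The packet then stays in that seat until it is dropped or delivered. This is possible because the algorithm respects the capacities. Break all ties by a fixed rule.

The actions at a point, and at every point of its cone, are determined by the part of $A$ in that cone. Hence every seat is a searcher. The packets that are eventually delivered occupy distinct seats in step $S-1$, and each of these seats has hit $A$. Only seats that start in $[-S,25S)$ can hit $A$, and there are $26S(B+2c)$ of them. Each hits $A$ with probability at most $P_j/(12S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
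By Claims~\ref{cl:lineopt} and~\ref{cl:linealg} and Lemma~\ref{lem:search}, the competitive ratio is at least
\[
\frac{\mu\,(j+72)}{648\,(B+2c)},
\]
which is $\Omega(\log n)$ when $B=\Theta(c)$. Both claims also apply to the directed line. To exclude an additive term, release many independent copies of the input, far apart in time. Conditioned on the earlier copies, Claim~\ref{cl:linealg} holds for the packets of each copy.
\end{proof}

\end{document}
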